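\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\tq}{\tilde q}

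\title[The lifetime of a solitary wave]{The lifetime of a solitary wave in a stochastic parametrically forced nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how long the solitary wave of the parametrically forced nonlinear Schr\"odinger equation survives multiplicative translation-invariant noise, and we prove that it then decays to zero. Let $\ep$ be the size of the loss and the forcing, and let $\sigma$ be the noise strength. With high probability the lifetime is $\ep^{-1}\exp((V+o(1))\ep^{3/2}\sigma^{-2})$, as $\ep$ and $\sigma^2\ep^{-3/2}$ tend to zero at any relative rate. The constant $V$ is the value of an explicit planar control problem. The power $3/2$ is a nonlinear effect: the wave is destroyed through fluctuations of its own velocity. We also find the sharp timescale of orbital stability. Its logarithm is of first order, rather than second order, in the radius of the neighbourhood.
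\end{abstract}

\maketitle

\section{Introduction}

\subsection{The parametrically forced nonlinear Schr\"odinger equation}
An optical pulse can be stored in a fiber loop if phase-sensitive amplifiers make up for the loss \cite{Mecozzi}. The standard model is the parametrically forced nonlinear Schr\"odinger (PFNLS) equation
\begin{equation}\label{eq:det}
\partial_tu=i(u_{xx}-u+2|u|^2u)-\ep(\gamma u-\mu\bar u),\qquad x\in\R .
\end{equation}
The detuning and the Kerr coefficient, both positive, have been normalized by scaling. We fix $\mu>\gamma>0$ and define $\theta_0\in(0,\pi/4)$ by $\cos2\theta_0=\gamma/\mu$. Then \eqref{eq:det} has the standing wave
\[
u^*(x)=e^{i\theta_0}\eta_*\sech(\eta_*x),\qquad \eta_*^2=1+\ep\mu\sin2\theta_0 .
\]
Kapitula and Sandstede \cite{KS} proved that $u^*$ is stable for small $\ep$, which is the regime considered here. For stronger forcing it can be unstable \cite{BBK}.

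\subsection{A stochastic equation}
Phase noise in the fiber leads to the equation
\begin{equation}\label{eq:spde}
\d u=\bigl[i(u_{xx}-u+2|u|^2u)-\ep(\gamma u-\mu\bar u)\bigr]\d t-i\sigma u\circ(\phi*\d W),
\end{equation}
where $\d W$ is real space-time white noise, $\phi$ is a real kernel, and the product is of Stratonovich type.

Gnann, Westdorp and van Winden \cite{GWW} proved that \eqref{eq:spde} is well posed. They also proved that, for small $d$, a solution starting at $u^*$ stays within $L^2$-distance $d$ of the translates of $u^*$ until time $T$, outside an event of probability $CT\exp(-cd^2\sigma^{-2})$. The dependence of the constants on $\ep$ is not tracked. Bounds of this type are known for many other patterns \cite{HH,MacLaurin,vW}. They say neither that the pattern eventually disappears, nor when, nor how.

For dispersive equations, large deviation methods have been applied to the exit from a neighbourhood of zero \cite{Gautier}, to the mass and arrival time of a pulse at a fixed distance \cite{DG}, and to the persistence of Korteweg--de Vries solitons \cite{dBG}. We know of no earlier result that determines the lifetime of $u^*$, that is, the storage time of the loop.

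\subsection{Lifetime}
Theorem~\ref{thm:main} shows that the relevant noise parameter is $\sigma^2\ep^{-3/2}$. When this parameter and $\ep$ are small, the solution keeps the shape of the wave until a random time
\[
t_*=\ep^{-1}\exp\Bigl(\bigl(\cV_*+o(1)\bigr)\frac{\ep^{3/2}}{b^2\sigma^2}\Bigr),\qquad b=\lVert\phi*(\sech\cdot\sech')\rVert_{L^2},
\]
and afterwards it converges to zero at a rate of order $\ep$. The constant $\cV_*$ depends only on $\gamma$ and $\mu$ and is given in \eqref{eq:V}. No relation between the two small parameters is required. The result therefore covers $\sigma\to0$ at fixed small $\ep$. It also shows that noise of strength $\sigma\sim\ep^{3/4}$ already reduces the lifetime to a bounded number of damping times. Theorem~\ref{thm:tube} gives the corresponding two-sided estimate for the exit time studied in \cite{GWW}.

\subsection{Frequency tracking}
The exponent has a simple heuristic explanation. The phase at the centre of a soliton with amplitude $\eta$ and velocity $2k$ turns with frequency $\omega=\eta^2+k^2-1$. The forcing locks this phase only if $|\omega|\lesssim\sqrt\ep$. Noise acting directly on the phase breaks the lock at an exponential cost of order $\ep/\sigma^2$, and this is the mechanism that a linearization sees.

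However, the noise also changes $k$, as in the Gordon--Haus effect \cite{GH}, so $\omega$ feels a noise of strength $\sigma|k|$. Sustaining a velocity $2k$ for one damping time costs $\ep k^2/\sigma^2$. Moving $\omega$ by $\sqrt\ep$ during that time costs $\ep^2/(k^2\sigma^2)$. The sum is smallest when $k^2\sim\sqrt\ep$, and it is then of order $\ep^{3/2}/\sigma^2$.

To prove this, we must know the drift of $\omega$ up to $o(\ep^{3/2})$ for exponentially long times, in the presence of radiation. We use the B\"acklund transformation as a chart near the soliton, following Mizumachi and Pelinovsky \cite{MP} and Koch and Tataru \cite{KT}. Formal perturbation theory in scattering data, including phase locking, goes back to Kaup and Newell \cite{KN}. In this chart the soliton couples to the radiation through compact operators. We combine this with dispersion, in the spirit of the RAGE theorem, to build a Lyapunov function for the radiation.

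What remains is a fast pendulum driven by noise whose amplitude is an Ornstein--Uhlenbeck process. We study its exit problem along the lines of Freidlin and Wentzell \cite{FW}, using F\"ollmer's drift \cite{Follmer}. Related finite-dimensional problems are treated in \cite{DSS,LNP,Yan}. Our reduced system is degenerate and not Markovian, and it must be followed across a separatrix, so we argue directly. The final decay uses a potential well, as in Payne and Sattinger \cite{PS}.

\subsection{Outline}
Section~\ref{sec:prelim} introduces the coordinates and the control problem, and Section~\ref{sec:main} states the theorems. The reduction to the pendulum is proved in Section~\ref{sec:red} and the exit-time estimates in Section~\ref{sec:exit}. Section~\ref{sec:decay} proves the decay and completes the proofs. Appendix~\ref{app} constructs the coordinates.

\section{Preliminaries}\label{sec:prelim}

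\subsection{Notation and conventions}
We regard $L^2=L^2(\R;\mathbb C)$ as a real Hilbert space, with $\langle f,g\rangle=\Real\int f\bar g$ and norm $\|\cdot\|$. All derivatives are taken over the reals. We write
\begin{gather*}
Q=\sech,\qquad G_{a,\theta}f=e^{i\theta}f(\cdot-a),\qquad M=\|u\|^2,\qquad L=\|u\|_{L^4}^4,\\
\cX(u)=i(u_{xx}-u+2|u|^2u),\qquad Fu=-\gamma u+\mu\bar u .
\end{gather*}
The sharp Gagliardo--Nirenberg inequality \cite{Weinstein} and the AM--GM inequality give
\begin{equation}\label{eq:GN}
L^2\le\tfrac13\|u_x\|^2M^3,\qquad L\le\tfrac3{16}\|u\|_{H^1}^4 .
\end{equation}
A quadratic form is \emph{compact} if it is given by a compact operator or, equivalently, if it is weakly sequentially continuous. A weakly sequentially continuous $C^3$ function has compact Hessians, because a Hessian is a uniform limit of second difference quotients. Constants may depend on $\gamma,\mu,\phi$.

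\subsection{Stochastic set-up}
Fix $\phi\in H^2(\R;\R)\setminus\{0\}$ and put $\Phi h=\phi*h$. For $u\in L^2$, the operator $u\Phi\colon L^2(\R;\R)\to L^2$ has Hilbert--Schmidt norm $\|\phi\|\|u\|$. For $u(0)\in H^2$, equation \eqref{eq:spde} has a unique global solution with continuous paths in $H^2$ \cite[Proposition 2.1 and Theorem 3.1]{GWW}. By pathwise uniqueness it is a strong Markov process. Set
\[
b=\|\Phi^*(QQ')\|,\qquad\lambda=b^2\sigma^2\ep^{-3/2}.
\]
We have $b>0$, since the Fourier transform of $QQ'$ vanishes only at the origin.

In the proofs we take $\ep,\lambda\le1$ and normalize $b=1$ by rescaling $\phi$ and $\sigma$. We also use the slow time $s=\ep t$, in which, with a new cylindrical Wiener process $W$,
\[
\d u=\bigl(\ep^{-1}\cX(u)+Fu\bigr)\d s-i\sqrt\lambda\,\ep^{1/4}u\circ\Phi\d W .
\]
This equation holds in $L^2$. We write It\^o's formula as $\d f=\cA f\d s+\sqrt\lambda\langle\Gamma f,\d W\rangle$. If $f$ has bounded first and second derivatives on a bounded subset of $L^2$, then on that set
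\begin{equation}\label{eq:ito}
\cA f=\ep^{-1}Df(u)\cX(u)+f^F+O(\lambda\sqrt\ep),\qquad \Gamma f=\ep^{1/4}(-iu\Phi)^*\nabla f,
\end{equation}
where $f^F=Df(u)Fu$. We shall also use the energy
\[
H=\tfrac12\Bigl(\|u\|_{H^1}^2-L+\ep\mu\Imag\int u^2\Bigr).
\]
We have $\cX(u)+\ep\mu\bar u=-i\nabla H$, and the noise preserves $|u|$. It\^o's formula, justified by mollification as in \cite{dBD}, therefore gives
\begin{equation}\label{eq:H}
\cA H=-\gamma(2H-L)+O(\sqrt\ep\|u\|_{H^1}^2),\qquad\Gamma H=O(\ep^{1/4}\|u\|_{H^1}^2).
\end{equation}

Recall that a continuous local martingale with $\mathcal M_0=0$ and $\langle\mathcal M\rangle_s\le vs$ satisfies, for $x,y>0$,
\begin{equation}\label{eq:mart}
\PP[\mathcal M_s\ge x+ys\text{ for some }s]\le e^{-2xy/v}.
\end{equation}
We need two more standard facts.

\begin{lemma}\label{lem:barrier}
Let $c,\Lambda>0$ and $X(0)\le x_0<x_1$. Suppose that $\cA X+\frac\Lambda2\|\Gamma X\|^2\le c(x_0-X)$ up to a stopping time $\tau$. Then, for every $\bar s>0$,
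\[
\PP\Bigl[\sup_{s\le\bar s\wedge\tau}X(s)\ge x_1\Bigr]\le(1+c\bar s)e^{-\Lambda(x_1-x_0)/\lambda}.
\]
\end{lemma}
\begin{proof}
With $y=\Lambda(X-x_0)/\lambda$, the drift of $e^y$ is at most $-cye^y\le c$. Apply optional stopping.
\end{proof}

\begin{lemma}[F\"ollmer's drift]\label{lem:follmer}
Let $\mathcal E$ be an event of positive probability determined by $W|_{[0,T]}$, and let $\QQ=\PP[\,\cdot\,|\,\mathcal E]$. There is a predictable $L^2(\R;\R)$-valued process $\mathbf h$ such that $\tilde W=W-\lambda^{-1/2}\int\mathbf h\d s$ is a cylindrical Wiener process under $\QQ$ and
\[
\E_\QQ\,\frac12\int_0^T\|\mathbf h\|^2\d s\le-\lambda\log\PP[\mathcal E].
\]
\end{lemma}
\begin{proof}
By martingale representation and Girsanov's theorem, the logarithm of the density process equals $\lambda^{-1/2}\int\langle\mathbf h,\d\tilde W\rangle+(2\lambda)^{-1}\int\|\mathbf h\|^2\d s$ under $\QQ$. It is at most $-\log\PP[\mathcal E]$. Localize and take expectations.
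\end{proof}

\subsection{B\"acklund coordinates}
We write $z=\eta+ik$ and
\[
\omega=|z|^2-1,\qquad S=G_{a,\theta}\bigl(\eta e^{ikx}Q(\eta x)\bigr),\qquad\tq=G_{a,\theta}^{-1}q,\qquad N=\|q\|^2 .
\]
Coordinates of the following kind appear in \cite{MP,KT}. The properties we need are proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:coord}
There are a uniform $L^2$-neighbourhood $\cT$ of $\{G_{a,\theta}Q\}$ and a smooth map $\cB$ such that every $u\in\cT$ has a unique representation $u=\cB(z,a,\theta,q)$ with $(z,q)$ near $(1,0)\in\mathbb C\times L^2$, $a\in\R$ and $\theta\in\R/2\pi\mathbb Z$. The coordinates are smooth functions of $u$, with bounded derivatives of orders one to four. Moreover:
\begin{enumerate}
\item $u=G_{a,\theta}\cB(z,0,0,\tq)$ and $\|u-S-q\|_{L^2\cap L^\infty}\le C\|q\|$.
\item $M=2\eta+N$.
\item For $u\in H^2$, the derivative of $(z,a,\theta,q)$ in the direction $\cX(u)$ is $(0,2k,\omega,\cX(q))$.
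\item $Dk(e^{ikx}Q)f=-\int Q'\Imag(e^{-ikx}f)$, and $D\theta(Q)f=0$ for real $f$.
\item Near $Q$, the maps $z$ and $q$ are sequentially continuous for the weak topologies. If $A=\partial_q\cB(1,0,0,0)$, then the forms $\|Aq\|^2-\|q\|^2$ and $\int((Aq)^2-q^2)$ are compact.
\end{enumerate}
\end{proposition}

Note that $FG_{a,\theta}=G_{a,\theta}F_\theta$, where $F_\theta f=-\gamma f+\mu e^{-2i\theta}\bar f$. Hence $\eta^F,k^F,\theta^F,N^F$ are smooth functions of $(z,\tq)$ and trigonometric polynomials in $\theta$.

\subsection{The pendulum and its quasipotential}
On the cylinder $(\R/\pi\mathbb Z)\times\R$ consider
\begin{equation}\label{eq:pend}
\dot\theta=p,\qquad\dot p=-U'(\theta),\qquad U(\theta)=4\gamma(\theta-\theta_0)-2\mu(\sin2\theta-\sin2\theta_0).
\end{equation}
There is a centre at $(\theta_0,0)$ and a saddle at $(-\theta_0,0)$. The saddle has one homoclinic loop, whose interior $\cW$ we call the \emph{well}. An orbit outside $\cW$ either converges to the saddle or satisfies $p\to-\infty$. Near $\overline\cW$ we use the energy $E=\frac12p^2+U(\theta)$. It vanishes at the centre and equals $E_*=U(-\theta_0)$ on the loop.

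Label an orbit in $\overline\cW$ by $r=(\text{enclosed area}/2\pi)^{1/2}\in[0,r_*]$, let $\Omega(r)$ be its angular frequency, and put $\cW_R=\{r<R\}$. The function $\Omega$ is continuous on $[0,r_*]$ and vanishes only at $r_*$. We have $\d E=\Omega\d(r^2)$, and the mean of $p^2$ over an orbit is $\Omega(r)r^2$.

A \emph{path} is a solution $(K,r)$, with $0\le r\le r_*$, of
\begin{equation}\label{eq:path}
\dot K=-2\gamma K+h_1,\qquad\dot r=-\gamma r+Kh_2 .
\end{equation}
Its \emph{cost} is $\frac12\int(h_1^2+\Omega(r)h_2^2)\d s$. For $0<R\le r_*$ define
\begin{equation}\label{eq:V}
\cV(R)=\inf\Bigl\{\frac12\int_{-\infty}^0\bigl(h_1^2+\Omega(r)h_2^2\bigr)\d s:\ (K,r)(-\infty)=(0,0),\ r(0)=R\Bigr\},
\end{equation}
and put $\cV_*=\cV(r_*)$.

\begin{lemma}\label{lem:V}
The function $\cV$ is nondecreasing and continuous, and
\begin{equation}\label{eq:Vbounds}
2\gamma\int_0^R\sqrt{\Omega(r)}\d r\le\cV(R)\le3\sqrt2\,\gamma R\max_{[0,R]}\sqrt\Omega .
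\end{equation}
For every $\delta>0$ there is $\delta'>0$ such that, for all $R$, a path on a finite interval that starts with $|K|,r\le\delta'$ and ends with $r\ge R-\delta'$ costs at least $\cV(R)-\delta$.
\end{lemma}
\begin{proof}
Stopping a path at its first visit to a level gives monotonicity. By Young's inequality, $\|K\|_{L^2}\le\|h_1\|_{L^2}/(2\gamma)$. Therefore
\[
\int_0^R\sqrt\Omega\d r\le\int\sqrt\Omega\,|Kh_2|\d s\le\frac1{2\gamma}\|h_1\|_{L^2}\|\sqrt\Omega h_2\|_{L^2},
\]
which gives the lower bound. For the upper bound take $K=ce^{\gamma s}$ and $r=Re^{3\gamma s}$, and optimize in $c$.

For the last claim, we may assume that $R>\delta'$ and that the path is defined on $[0,T]$, costs at most $\cV_*$, and has $r(T)\le R$. Replace $K$ by the solution with control $|h_1|$ and initial value $|K(0)|$. Continue it by $|K(0)|e^s$ for $s<0$ and without control for $s>T$. Then add $\kappa(e^{-|s|}+e^{-|s-T|})$. The $L^2$-norm of the first control grows by $O(\kappa+\delta')$. The new function dominates $|K|$, so the cost of following the same $r$ on $[0,T]$ does not grow.

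Extend $r$ linearly to the value $0$ at time $-\delta'$ and to the value $R$ at time $T+\delta'$. This costs $O(\delta'/\kappa^2)$ and produces, after a time shift, a competitor in \eqref{eq:V}. Choose $\kappa$ small and then $\delta'$ small. The claim also gives $\cV(R-\delta')\ge\cV(R)-\delta$, and hence continuity.
\end{proof}

\section{Main results}\label{sec:main}
In this section $t$ is the original time. We let $u$ solve \eqref{eq:spde} with deterministic initial data such that
\begin{equation}\label{eq:data}
u(0)\in H^2,\qquad\|u(0)-u^*\|_{H^1}\le\ep .
\end{equation}
Recall that $\lambda=b^2\sigma^2\ep^{-3/2}$.

\subsection{Lifetime}
\begin{theorem}\label{thm:main}
There are $C,c>0$ with the following property. For every $\delta>0$ there are $\ep_0,c_\delta>0$ such that, whenever $0<\ep,\lambda\le\ep_0$, there is a stopping time $t_*$ for which the following hold with probability at least $1-e^{-c_\delta/\lambda}$:
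\begin{subequations}
\begin{gather}
\ep^{-1}e^{(\cV_*-\delta)/\lambda}\le t_*\le\ep^{-1}e^{(\cV_*+\delta)/\lambda},\label{eq:life}\\
\inf_{a,\vartheta\in\R}\|u(t)-e^{i\vartheta}u^*(\cdot+a)\|_{L^2}\le C\ep^{1/4}\qquad\text{for all }t\le t_*,\label{eq:shape}\\
\|u(t)\|_{H^1}\le Ce^{-c\ep(t-t_*)}\qquad\text{for all }t\ge t_*.\label{eq:death}
\end{gather}
\end{subequations}
\end{theorem}

Up to an error $O(\ep^{-1})$, the time $t_*$ is thus the first time at which half of the mass has been lost.

\begin{remark}
For fixed $\ep$ and $\sigma\to0$, the theorem identifies $\sigma^2\log t_*$ as $\cV_*b^{-2}\ep^{3/2}$, up to a relative error that vanishes with $\ep$. We make no claim about large $\lambda$, or about the solution on the exceptional event.
\end{remark}

\subsection{Orbital stability}
For $0<d\le\sin\theta_0$ consider the exit time
\[
t_d=\inf\Bigl\{t\ge0:\inf_a\|u(t)-u^*(\cdot+a)\|_{L^2}\ge d\Bigr\}.
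\]
Define $\vartheta_d\in(0,2\theta_0)$ by $4-4\cos\vartheta_d=d^2$. Let $R_d$ be the label of the pendulum orbit through $(\theta_0-\vartheta_d,0)$.

\begin{theorem}\label{thm:tube}
For every such $d$ and every $\delta>0$ there are $\ep_0,c>0$ such that, for $0<\ep,\lambda\le\ep_0$,
\[
\PP\bigl[\,|\lambda\log(\ep t_d)-\cV(R_d)|>\delta\,\bigr]\le e^{-c/\lambda}.
\]
\end{theorem}

By \eqref{eq:Vbounds}, $\cV(R_d)$ is comparable to $d$. This does not conflict with the factor $d^2$ in \cite[Corollary 3.8]{GWW}, where $d$ is small depending on $\ep$.

\section{Proof of the reduction}\label{sec:red}

\subsection{Reduced equations}
Terms that are linear in $q$ oscillate, and a corrector removes them. For a trigonometric polynomial $f(\theta)$ with coefficients in $L^2$, define
\[
\ell_f=\langle i(1-\partial_x^2)^{-1}f(\theta),\tq\rangle .
\]
The first entry lies in $H^2$. Hence $\ell_f$ has bounded and uniformly continuous first and second derivatives on $\cT$.

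\begin{lemma}\label{lem:corr}
Let $u\in\cT\cap H^2$ and $H\le1$. Then $\|u\|_{H^1}\le C$ and $\|q\|_{L^\infty}\le C\|q\|^{1/2}$. Moreover, $\Gamma(\ep\ell_f)=O(\ep)$ and
\[
\cA(\ep\ell_f)=-\langle f(\theta),\tq\rangle+k\langle f^\sharp(\theta),\tq\rangle+O\bigl(|\omega|\|q\|+\|q\|^{5/2}+\ep\bigr),
\]
where $f^\sharp=-2i\partial_x(1-\partial_x^2)^{-1}f$.
\end{lemma}
\begin{proof}
The $H^1$ bound follows from \eqref{eq:GN}. Thus $u-S$ is bounded in $H^1$ and is $O(\|q\|)$ in $L^2$, so it is $O(\|q\|^{1/2})$ in $L^\infty$. Proposition~\ref{prop:coord}(1) transfers this bound to $q$.

Now use \eqref{eq:ito} and Proposition~\ref{prop:coord}(3). The linear part $-i(1-\partial_x^2)q$ of $\cX(q)$ gives the first term, and the motion of $a$ gives the second. The motion of $\theta$ contributes $O(|\omega|\|q\|)$, and the cubic term contributes $O(\|q\|^2\|q\|_{L^\infty})$.
\end{proof}

Let $f_0(\theta)$ be the $\tq$-gradient of $\omega^F$ at $(z,\tq)=(1,0)$. The reduced variables are $\theta$ and
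\[
p=\ep^{-1/2}(\omega+\ep\ell_{f_0}),\qquad K=\ep^{-1/4}\eta k .
\]
To confine $p$ from above we use the $C^2$ function
\[
\Xi=\mathbf 1_{p>0}\,\chi\bigl(\tfrac12p^2-2\mu\sin2\theta\bigr),\qquad\chi(x)=(x-2\mu-1)_+^3 .
\]
Fix $p_*=10+4\mu+12\mu/\sqrt\gamma$, so that $p_*^2>2E_*$. Define $K_*>0$ by $\gamma(K_*^2-1)=\cV_*+2$. For a small parameter $\rho>0$, let
\[
\cD=\bigl\{u\in\cT\cap H^2:\ N<\rho\sqrt\ep,\ \ H<\tfrac23+\rho,\ \ |K|<K_*,\ \ \Xi<1,\ \ p>-p_*\bigr\},
\]
and let $\tau$ be the exit time from $\cD$, measured in slow time. On $\overline\cD$ the variable $p$ is bounded, and
\begin{equation}\label{eq:sizes}
|k|\le C\ep^{1/4},\qquad|\omega|+|\eta-1|\le C\sqrt\ep,\qquad\|q\|\le\sqrt\rho\,\ep^{1/4}.
\end{equation}
In particular, for small $\ep$ the solution cannot reach $\partial\cT$ before $\tau$. From now on, $o(1)$ denotes a quantity that tends to zero uniformly as $\ep+\lambda+\rho\to0$.

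\begin{proposition}\label{prop:red}
Let $\ee=\Phi^*(QQ')(\cdot-a)$, which is a unit vector. There is a smooth $\pi$-periodic function $\Psi$ such that, up to time $\tau$,
\begin{equation}\label{eq:red}
\begin{aligned}
\d\theta&=\bigl[\ep^{-1/2}p-\mu\sin2\theta+o(1)\bigr]\d s+\sqrt\lambda\langle O(\ep^{1/4}),\d W\rangle,\\
\d p&=\bigl[-\ep^{-1/2}U'(\theta)-pU'(\theta)+K^2\Psi(\theta)+o(1)\bigr]\d s+\sqrt\lambda\langle2K\ee+o(1),\d W\rangle,\\
\d K&=\bigl[-2\gamma K+o(1)\bigr]\d s+\sqrt\lambda\langle\ee+o(1),\d W\rangle.
\end{aligned}
\end{equation}
Consequently, in the well,
\begin{equation}\label{eq:redE}
\d E=\bigl[-\mu U'\sin2\theta-p^2U'+K^2p\Psi+o(1)\bigr]\d s+\sqrt\lambda\langle2Kp\,\ee+o(1),\d W\rangle .
\end{equation}
\end{proposition}
\begin{proof}
Since $N$ vanishes to second order at $q=0$, Proposition~\ref{prop:coord}(2) gives $\nabla\eta(S)=S$. Also $D\theta(Q)(iQ)=1$. With Proposition~\ref{prop:coord}(4) and \eqref{eq:sizes}, we find at $q=0$ that
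\begin{align*}
\eta^F&=-2\gamma\eta+\mu\eta\cos2\theta\int Q^2\cos(2kx/\eta)=-\tfrac12\eta U'(\theta)-\tfrac{\pi^2}3\mu k^2\cos2\theta+O(\ep),\\
k^F&=\mu\cos2\theta\int QQ'\sin(2kx)+O(\sqrt\ep)=-2\mu k\cos2\theta+O(\sqrt\ep),\\
\theta^F&=-\mu\sin2\theta+O(\ep^{1/4}).
\end{align*}
In particular, $(\eta k)^F=-2\gamma k+O(\sqrt\ep)$ at $q=0$. For general $q$ these quantities change by $O(\|q\|)=o(\ep^{1/4})$. By \eqref{eq:ito} and Proposition~\ref{prop:coord}(3), this gives the drifts of $\theta$ and $K$.

Next use $\omega^F=2\eta\eta^F+2kk^F$ and $\eta^2=1+\omega-k^2$. Taylor's formula in $\tq$ gives, for a suitable $\Psi$,
\[
\omega^F=-(1+\omega)U'(\theta)+k^2\Psi(\theta)+\langle f_0(\theta),\tq\rangle+O\bigl(\ep^{3/4}+\ep^{1/4}\|q\|\bigr).
\]
By Lemma~\ref{lem:corr}, $\cA(\ep\ell_{f_0})$ cancels the term linear in $\tq$ up to $o(\sqrt\ep)$. This gives the drift of $p$.

Finally, $\langle S,-iS\Phi h\rangle=0$ for every real $h$, so $\Gamma\eta=O(\ep^{1/4}\|q\|)=o(\sqrt\ep)$. Proposition~\ref{prop:coord}(4) gives $\Gamma k=\ep^{1/4}\ee+O(\sqrt\ep)$. The noise coefficients follow.
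\end{proof}

\subsection{Control of the radiation}
We now show that, on the relevant timescale, the solution can only leave $\cD$ through $p=-p_*$.

\begin{proposition}\label{prop:other}
Let $\rho$ be sufficiently small, and let $\ep,\lambda$ be sufficiently small depending on $\rho$. Then data satisfying \eqref{eq:data} belong to $\cD$, and for all $\bar s>0$,
\[
\PP[\tau\le\bar s,\ p(\tau)\ne-p_*]\le C(1+\bar s)e^{-(\cV_*+2)/\lambda}.
\]
\end{proposition}
\begin{proof}
Initially $\|q\|$, $z-1$, $\theta-\theta_0$ and $H-\frac23$ are $O(\ep)$, which gives the first claim. We apply Lemma~\ref{lem:barrier} to each of the other four constraints. Put $\Lambda=4(\cV_*+2)/\rho$.

\emph{Step 1: expansion of $N^F$.} Fix $\theta$ and consider $J(v)=DN(v)F_\theta v$ for $v$ near $Q$. This function vanishes where $q(v)=0$. If $f(\theta)=2Dq(Q)F_\theta Q$, then the derivative of $J(v)-\langle f(\theta),q(v)\rangle$ vanishes at $Q$. By Proposition~\ref{prop:coord}(2),
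\[
J(v)-\langle f(\theta),q(v)\rangle=-2\gamma\|v\|^2+2\mu\Real\Bigl(e^{2i\theta}\int v^2\Bigr)-\bigl[2D\eta(v)F_\theta v+\langle f(\theta),q(v)\rangle\bigr].
\]
The expression in square brackets is weakly sequentially continuous by Proposition~\ref{prop:coord}(5), since $D\eta(v)F_\theta v$ is a uniform limit of difference quotients of $\eta$. Its Hessian is therefore compact.

Substitute $v=\cB(z,0,0,\tq)$ and expand to second order at $(z,\tq)=(1,0)$. The assertion about $A$ in Proposition~\ref{prop:coord}(5) and \eqref{eq:sizes} give
\begin{equation}\label{eq:NF}
N^F=\langle f(\theta),\tq\rangle+k\langle f_1(\theta),\tq\rangle-2\gamma N+2\mu\Real\int q^2+B_\theta(\tq)+O(\ep^{3/4}).
\end{equation}
Here $f_1$ and $B_\theta$ are trigonometric polynomials in $\theta$, with values in $L^2$ and in the compact forms respectively. Further, $\nabla N$ vanishes at $q=0$ and $Q\Phi$ is compact. Hence \eqref{eq:ito} gives a compact form $B'$ such that
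\begin{equation}\label{eq:GammaN}
\|\Gamma N\|^2=\sqrt\ep\,\bigl(B'(\tq)+O(\ep^{3/4})\bigr).
\end{equation}

\emph{Step 2: a Lyapunov function for $N$.} In this step, constants may depend on $\rho$. Let $\alpha=\gamma\rho/(16K_*^2)$. By compactness, there are finitely many Schwartz functions $\psi_j$ such that, for all $\theta$ and $q$,
\begin{equation}\label{eq:finite}
B_\theta(\tq)+\tfrac\Lambda2B'(\tq)+\tfrac1{4\alpha}\langle f_1+f^\sharp,\tq\rangle^2\le\tfrac\gamma2N+P_a(q),
\end{equation}
where $P_a(q)=\sum_j|\int\psi_j(x-a)q(x)\d x|^2$. The Strichartz estimate $\|e^{it\partial_x^2}q\|_{L^6_{t,x}}\le C\|q\|$ allows us to fix $T$ so large that $T^{-1}\int_0^TP_a(e^{it\partial_x^2}q)\d t\le\frac\gamma2N$. Define
\[
Z=\mu\Imag\int q\,(1-\partial_x^2)^{-1}q+\int_0^T\Bigl(1-\frac tT\Bigr)P_a(e^{it\partial_x^2}q)\d t .
\]
Along the linear flow $\dot q=-i(1-\partial_x^2)q$, with $a$ fixed, the derivative of $Z$ is
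\[
-2\mu\Real\int q^2-P_a(q)+\frac1T\int_0^TP_a(e^{it\partial_x^2}q)\d t .
\]
The cubic term adds $O(N\|q\|_{L^\infty}^2)$, and the motion of $a$ adds $O(|k|N)$. Therefore
\begin{equation}\label{eq:Z}
\cA(\ep Z)\le-2\mu\Real\int q^2-P_a(q)+\tfrac\gamma2N+O(\ep^{3/4}).
\end{equation}

Set $X=\ep^{-1/2}(N+\ep\ell_f+\ep Z)=\ep^{-1/2}N+O(\sqrt\ep)$, and recall that $DN(u)\cX(u)=0$. Combine \eqref{eq:NF}--\eqref{eq:Z} with Lemma~\ref{lem:corr} and the inequality $ky\le\alpha k^2+y^2/(4\alpha)$. For small $\ep,\lambda$ this gives
\[
\cA X+\tfrac\Lambda2\|\Gamma X\|^2\le-\gamma X+2\alpha K_*^2+O(\ep^{1/8}+\lambda)\le\gamma\bigl(\tfrac\rho4-X\bigr).
\]
Apply Lemma~\ref{lem:barrier} with $x_0=\rho/4$ and $x_1=\rho/2$.

\emph{Step 3: the remaining constraints.} On $\cD$ we have $L=\frac43+O(\ep^{1/4})$. By \eqref{eq:H} and \eqref{eq:red},
\begin{align*}
\cA H+\tfrac\Lambda2\|\Gamma H\|^2&\le2\gamma\bigl(\tfrac23+\tfrac\rho2-H\bigr),\\
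\cA(K^2)+\tfrac\gamma2\|\Gamma(K^2)\|^2&=-2\gamma K^2+o(1)\le2\gamma(1-K^2).
\end{align*}
The drift of $\frac12p^2-2\mu\sin2\theta$ is $-4\gamma\ep^{-1/2}p+O(1)$. Where $\Xi>0$ we have $p\ge1$ and $\Xi\le\chi'\le3$. Hence
\[
\cA\Xi+\tfrac\Lambda2\|\Gamma\Xi\|^2\le\mathbf 1_{p>0}\,\chi'\cdot(C\Lambda-4\gamma\ep^{-1/2})+C\lambda\le\tfrac12-\Xi .
\]
In each case Lemma~\ref{lem:barrier} gives the required bound.
\end{proof}

\section{Proof of the exit-time estimates}\label{sec:exit}

\subsection{Averaging}
In \eqref{eq:red} and \eqref{eq:redE}, delete the terms $o(1)$ and $O(\ep^{1/4})$, and replace $\sqrt\lambda\langle\ee,\d W\rangle$ by $h\d s$. A continuous curve $(\theta,p,K)$ is an \emph{$h$-trajectory with error $\delta$} if it satisfies the integrated forms of the four resulting equations up to a uniform error $\delta$.

\begin{lemma}\label{lem:avg}
Let $R<r_*$, $\ep_n\to0$ and $T_n\to T$. Let $(\theta_n,p_n,K_n)$ be $h_n$-trajectories on $[0,T_n]$ with values in $\overline{\cW_R}\times[-K_*,K_*]$. Suppose that their errors tend to zero and that $h_n$ is bounded in $L^2$. Then, along a subsequence, $(K_n,r_n)$ converges uniformly to a path of cost at most $\liminf\frac12\int h_n^2$. Moreover,
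\[
p_n\rightharpoonup0,\quad p_n^2\rightharpoonup\Omega(r)r^2\quad\text{weakly$^*$ in }L^\infty,\qquad
h_n\rightharpoonup h_1,\quad p_nh_n\rightharpoonup\Omega(r)rh_2\quad\text{weakly in }L^2 .
\]
\end{lemma}
\begin{proof}
Extend $K_n,E_n$ by constants and $h_n$ by zero beyond $T_n$. Up to vanishing errors, $K_n$ and $E_n$ are bounded in $H^1$. Along a subsequence realizing the lower limit, they converge uniformly, while $h_n\rightharpoonup h_1$ and $p_nh_n\rightharpoonup w$ for some $w$.

On an interval of length $O(\sqrt{\ep_n})$ we have $\int|h_n|\to0$. By Gronwall's lemma, $(\theta_n,p_n)$ is uniformly close there to a solution of \eqref{eq:pend} in the time $s/\sqrt{\ep_n}$. Periods are bounded on $\overline{\cW_R}$. Hence every continuous function of $(\theta_n,p_n)$ converges weakly$^*$ to its mean $[\,\cdot\,]$ over the orbit with label $r(s)$.

The mean of a time derivative along \eqref{eq:pend} is zero. Applying this to functions of $\theta$, to $p^3$, and to $p\sin2\theta$ gives
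\[
[p]=[p\Psi]=[p^2U']=0,\qquad\mu[U'\sin2\theta]=2\mu[p^2\cos2\theta]=2\gamma[p^2].
\]
The last equality uses $[p^2U']=0$. In the limit we therefore have
\[
\dot K=-2\gamma K+h_1,\qquad\dot E=-2\gamma\Omega r^2+2Kw .
\]
For bounded functions $g_1,g_2$, pass to the limit in $h_n^2\ge2h_n(g_1+g_2p_n)-(g_1+g_2p_n)^2$ and optimize. This shows that $w=0$ almost everywhere on $\{r=0\}$, and that
\[
\liminf\int h_n^2\ge\int(h_1^2+\Omega h_2^2),\qquad h_2:=\mathbf 1_{r>0}\,\frac w{\Omega r}.
\]
Since $\d E=\Omega\d(r^2)$, we have $(r^2)'=-2\gamma r^2+2Krh_2$. Differentiating $(r^2+\delta)^{1/2}$ and letting $\delta\to0$ gives \eqref{eq:path}.
\end{proof}

\subsection{The lower bound}
\begin{proposition}\label{prop:lower}
For $0<R\le r_*$ and $\delta>0$ there is $R_1<R$ with the following property. Let $\tau_1$ be the exit time of $(\theta,p)$ from $\cW_{R_1}$. If $\ep+\lambda+\rho$ is small and $u(0)\in\cD$ satisfies \eqref{eq:data}, then for all $\bar s>0$,
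\[
\PP[\tau_1\le\bar s\wedge\tau]\le(\bar s+2)e^{-(\cV(R)-\delta)/\lambda}.
\]
\end{proposition}
\begin{proof}
We may assume $\delta<\cV(R)$. Take $\delta'<R$ from Lemma~\ref{lem:V}, applied with $\delta/4$, and put $R_1=R-\delta'$. Consider a path with $|K|\le K_*$, $r\le R_1$ and cost at most $\cV_*$. By \eqref{eq:path} and Young's inequality, $\int(K^2+r^2)\d s$ is bounded independently of the duration of the path. So there is $T>0$ such that every such path of duration at least $T$ visits $\{|K|,r\le\delta'\}$.

By the Markov property at integer times, it suffices to bound the probabilities of the following events by $e^{-(\cV(R)-\delta)/\lambda}$:
\begin{enumerate}
\item $\{\tau_1\le T\wedge\tau\}$, for data as in \eqref{eq:data};
\item $\{T\le\tau_1\le(T+1)\wedge\tau\}$, for arbitrary data in $\cD$.
\end{enumerate}
Suppose one of these bounds fails along a sequence with $\ep+\lambda+\rho\to0$. Apply Lemma~\ref{lem:follmer} to the event. By Markov's inequality, $\frac12\int\|\mathbf h\|^2\le\cV(R)-\delta/2$ with $\QQ$-probability bounded away from zero. In \eqref{eq:red} and \eqref{eq:redE}, the integrals against $\sqrt\lambda\d\tilde W$ tend to zero uniformly, in $\QQ$-probability.

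We can therefore select sample points in the event that give $h$-trajectories on $[0,\tau_1]$ with vanishing errors, where $h=\langle\ee,\mathbf h\rangle$ and $\frac12\int h^2\le\cV(R)-\delta/2$. Lemma~\ref{lem:avg} produces a path that ends at $r=R_1$ and costs at most $\cV(R)-\delta/2$. In the first case it starts at $(0,0)$. In the second case it visits $\{|K|,r\le\delta'\}$. Both contradict Lemma~\ref{lem:V}.
\end{proof}

\subsection{The upper bound}
Let $\mathcal Z_1,\mathcal Z_2$ be closed sets of triples $(\theta,p,K)$, possibly depending on $\ep$. We say that $\mathcal Z_2$ is \emph{reached from $\mathcal Z_1$ at cost $c$} if, for some $T$,
\[
\liminf_{\ep+\lambda+\rho\to0}\ \lambda\log\inf\PP\bigl[\text{the solution hits $\mathcal Z_2$ or leaves $\cD$ by time }T\bigr]\ge-c .
\]
The infimum is over all initial states in $\cD$ whose reduced variables lie in $\mathcal Z_1$. Costs add under concatenation, by the strong Markov property. Reaching the empty set means leaving $\cD$.

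\begin{proposition}\label{prop:upper}
Let $\delta>0$ and $0<R_1<R\le r_*$. From the whole of $\cD$, the complement of $\cW_{R_1}$ is reached at cost $\cV(R)+\delta$, and the empty set is reached at cost $\cV_*+\delta$.
\end{proposition}
\begin{proof}
It suffices to consider sequences along which the initial value of $(\theta,p,K)$ converges. To \emph{steer} with a predictable scalar process $h$ means to pass, by Girsanov's theorem, to the measure $\QQ$ under which
\[
\sqrt\lambda\d W=h\ee\d s+\sqrt\lambda\d\tilde W
\]
for a cylindrical Wiener process $\tilde W$. Below, $\int h^2$ is always bounded by a constant. Then
\[
\lambda\log\frac{\d\PP}{\d\QQ}=-\frac12\int h^2\d s+O(\sqrt\lambda)\qquad\text{in }L^2(\QQ).
\]
So a set is reached at cost $c$ if it is hit in bounded time, with $\frac12\int h^2\le c+o(1)$, on an event whose $\QQ$-probability stays away from zero.

Leaving $\cD$ counts as success. All assertions below are therefore understood to hold unless $\cD$ has been left. ``Likely'' means with $\QQ$-probability tending to one. Fix a small $\kappa>0$.

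\emph{Step 1: creating velocity.} Steer with $h=C\kappa$ for a large constant $C$. By \eqref{eq:red}, the set $\{|K|\ge2\kappa\}$ is reached within unit time, at cost $O(\kappa^2)$.

\emph{Step 2: leaving the centre.} We claim that, for some $r_0>0$, the set $\{|K|\ge\kappa\}\setminus\cW_{r_0}$ is reached from $\{|K|\ge2\kappa\}$ at cost $\kappa$.

On $\overline{\cW_{r_*/2}}$ the function $y=\sgn(\theta-\theta_0)\sqrt{2U}$ is smooth, with $y'>0$ and $yy'=U'$. Put
\[
\varphi(s)=\ep^{-1/2}\int_0^sy'(\theta)\d s',\qquad J=p\cos\varphi+y\sin\varphi .
\]
Then $J^2\le2E$, and the terms of order $\ep^{-1/2}$ cancel in $\d J$. Steer with $h=\Lambda\cos\varphi/K$ while $|K|>\kappa$ and $r<r_*/2$. The drift of $J$ is $(2\Lambda+o(1))\cos^2\varphi+O(1)$, where the last bound is independent of $\Lambda$ in the limit. Since $\dot\varphi$ is comparable to $\ep^{-1/2}$, we have $\int_0^s\cos^2\varphi\ge cs-o(1)$. For a large fixed $\Lambda$, it is thus likely that $J(s)\ge J(0)+s-o(1)$.

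Choose $s_1$ so small that steering for time $s_1$ costs at most $\kappa$ and likely changes $K$ by less than $\kappa$. Then choose $r_0<r_*/2$ such that $\sqrt{2E}<s_1/4$ on $\cW_{r_0}$. It is likely that $\cW_{r_0}$ is left before time $s_1$.

\emph{Step 3: following an almost optimal path.} Take a competitor in \eqref{eq:V} with cost at most $\cV(R)+\kappa$. After restricting and shifting it, we obtain a path $(K^\circ,r^\circ)$ on $[0,T]$, with controls $h_1,h_2$, such that
\[
|K^\circ(0)|\le\kappa,\qquad r^\circ(0)\le r_0,\qquad r^\circ(T)=R .
\]
Put $\kappa'=\frac13\kappa e^{-2\gamma T}$, and note that $\kappa'$ does not depend on $R_1$. We claim that $\{|K|\ge2\kappa'\}\setminus\cW_{R_1}$ is reached from $\{|K|\ge\kappa\}\setminus\cW_{r_0}$ at cost $\cV(R)+\kappa$.

We may assume that the initial values converge to $\hat r\in[r_0,R_1]$ and $\hat K\ge\kappa$; negative $\hat K$ is treated by changing signs. Let $\bar K$ solve $\bar K'=-2\gamma\bar K+|h_1|$ with $\bar K(0)=\hat K$, and let $\bar r=\max\{r^\circ,\hat re^{-\gamma s}\}$. Then
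\[
\bar K\ge\max\{|K^\circ|,3\kappa'\},\qquad\bar r'=(\alpha-\gamma)\bar r\quad\text{with}\quad|\alpha|\bar r\le|K^\circ h_2|\,\mathbf 1_{\bar r=r^\circ}.
\]
Let $T'$ be the first time at which $\bar r=(R_1+R)/2$. Then $\alpha\in L^2(0,T')$. Steer with $h=|h_1|+\alpha p/\bar K$ until time $T'$, or until $\cW_{R_1}$ or $\cD$ is left.

It is likely that the sample path is an $h$-trajectory with vanishing error. By Lemma~\ref{lem:avg}, every limit of such trajectories has controls $|h_1|$ and $\alpha r/\bar K$, and so it equals $(\bar K,\bar r)$. The steering therefore stops before $T'$, with $K\ge2\kappa'$. By the same lemma, every limit of its cost is at most
\[
\frac12\int_0^{T'}\Bigl(h_1^2+\frac{\alpha^2\Omega(\bar r)\bar r^2}{\bar K^2}\Bigr)\d s\le\cV(R)+\kappa .
\]
Steps 1--3 prove the first assertion. For the second, take $R=r_*$.

\emph{Step 4: approaching the separatrix.} Let $\cW^\ep=\cW\cap\{E<E_*-\ep^{1/3}\}$. We claim that, if $R_1$ is close to $r_*$, then $\{|K|\ge\kappa'\}\setminus\cW^\ep$ is reached from $\{|K|\ge2\kappa'\}\setminus\cW_{R_1}$ at cost $\kappa$.

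Put $\nu=|p|+|U'(\theta)|$. On $\overline\cW\setminus\cW_{r_*/2}$ we have
\begin{equation}\label{eq:virial}
p^2+(\theta-\theta_0)U'(\theta)\ge c\nu,\qquad\nu\ge c\sqrt{E_*-E}.
\end{equation}
Away from the saddle this follows from compactness. Near the saddle, both $(\theta-\theta_0)U'$ and $|U'|$ are comparable to $\theta+\theta_0\ge0$, while $|p|$ and $\sqrt{E_*-E}$ are $O(\theta+\theta_0)$.

Steer with $h=\Lambda p/K$ until $(\theta,p)$ leaves $\cW^\ep\setminus\cW_{r_*/2}$ or $|K|=\kappa'$. Consider
\[
Y=E_*-E+\Lambda\sqrt\ep\,p(\theta-\theta_0).
\]
The It\^o correction in $\d E$ is at least $-C\sqrt\ep$, because $\partial_p^2E>0$ and $\Gamma\theta=O(\ep^{1/4})$. By \eqref{eq:red}, the drift of $Y$ is therefore at most
\[
-\Lambda\bigl(p^2+(\theta-\theta_0)U'\bigr)+(C+o(1))\nu+O(\sqrt\ep),
\]
with $C$ independent of $\Lambda$. On $\cW^\ep$ we have $E_*-E\ge\ep^{1/3}$ and $Y=(1+o(1))(E_*-E)$. For a large fixed $\Lambda$, \eqref{eq:virial} shows that the drift is at most $-2\sqrt Y$. Thus the stopped process $\sqrt Y+s$ is a nonnegative supermartingale.

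Its initial value is at most a number $\beta$ that tends to zero as $R_1\to r_*$. With $\QQ$-probability at least $\frac12$, it never exceeds $2\beta$. In that case the steering ends by time $2\beta$, and for small $\beta$ it does not end at $r=r_*/2$. We switch it off at time $2\beta$ in any case. The cost is then $O(\beta/\kappa'^2)$, and $K$ likely changes by $O(\beta/\kappa')$. The claim follows.

\emph{Step 5: crossing the separatrix.} It remains to show that the empty set is reached from $\{|K|\ge\kappa'\}\setminus\cW^\ep$ at cost $\kappa$. In this step we use the time $t'=s/\sqrt\ep$. The step lasts for $t'=O(\log\ep^{-1})$, so $K$ changes by $o(1)$ in probability.

Without steering, \eqref{eq:red} is the pendulum \eqref{eq:pend}, perturbed by a drift $O(\sqrt\ep)$ and by a martingale with variance rate $O(\lambda\sqrt\ep)$. On bounded time intervals it follows the pendulum up to $o(\ep^{1/4})$ in probability. The limiting initial point is not in $\cW$. If its orbit has $p\to-\infty$, we are done. Otherwise its orbit converges to the saddle.

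Near the saddle put $y=\sgn(\theta+\theta_0)\sqrt{2(E_*-U)}$, which is smooth with $y'>0$. Use the coordinates $\xi=y+p$ and $\zeta=y-p$ on a small box $|\xi|,|\zeta|\le d_0$. There the well is $\{\xi,\zeta>0\}$, and the pendulum satisfies
\[
\dot\xi=y'\xi,\qquad\dot\zeta=-y'\zeta,\qquad\xi\zeta=2(E_*-E).
\]
Fix a small $\beta'>0$. We use two facts about the motion in the box.

\emph{Passage.} Suppose that initially $|\xi|,|\zeta|\le d_0/2$ and $|\xi|\ge\beta'\ep^{1/4}$, and do not steer. Then it is likely that $\xi$ keeps its sign and reaches $|\xi|=d_0$ in time $O(\log\ep^{-1})$, that $|\zeta|<d_0$ throughout, and that $E$ changes by $o(\ep^{1/4})$.

To see this, stop when the box is left, when $|\xi|=\frac12\beta'\ep^{1/4}$, or at time $C\log\ep^{-1}$ with $C$ large. Before then, $\log|\xi|$ has drift at least $2c>0$ and variance rate $O(\lambda)$. By \eqref{eq:mart}, it is likely that
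\[
\log|\xi(t')|\ge\log|\xi(0)|+ct'-\tfrac12
\]
throughout. The drift of $\zeta^2$ is at most $C\sqrt\ep$, and its martingale part tends to zero. So we likely stop at $|\xi|=d_0$. Next, the bounded process $\xi^2-\zeta^2$ has drift at least $c(\xi^2+\zeta^2)-C\sqrt\ep$, whence $\E\int(\xi^2+\zeta^2)\d t'\le C$. Finally, $\xi\zeta$ has drift $O(\sqrt\ep)$ and variance rate $O(\lambda\sqrt\ep)(\xi^2+\zeta^2)$. It therefore changes by $o(\ep^{1/4})$ in probability.

\emph{Kick.} Suppose that $|\xi|\le\beta'\ep^{1/4}$ and $|\zeta|\le d_0/3$. Steer with
\[
h=-(\max y'+2)\,\beta'\ep^{-1/4}/K(0)
\]
for at most one unit of time $t'$. While $|\xi|\le2\beta'\ep^{1/4}$, the drift of $\xi$ is at most $-3\beta'\ep^{1/4}$, and its martingale part is $o(\ep^{1/4})$. So it is likely that $\xi$ reaches $-\beta'\ep^{1/4}$, with $|\zeta|\le d_0/2$. The cost is $O(\beta'^2/\kappa'^2)$, which is at most $\kappa$ for small $\beta'$.

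We now combine the two facts. After a bounded time without steering, it is likely that $|\xi|,|\zeta|\le d_0/3$, that $E=E_*+o(1)$, and that the state is within $o(\ep^{1/4})$ of the complement of $\cW^\ep$.

Suppose first that $\xi\le\beta'\ep^{1/4}$. After a kick if necessary, a passage brings the state to $(\xi,\zeta)=(-d_0,o(1))$. The point $(-d_0,0)$ lies on the unbounded unstable branch of the saddle, along which $p\to-\infty$. So $\cD$ is likely left.

Suppose instead that $\xi>\beta'\ep^{1/4}$. Either $\zeta\le0$, or the state is in the well. In both cases $E\ge E_*-o(\ep^{1/4})$. A passage brings the state to $(d_0,o(1))$. It then follows the homoclinic loop for a bounded time and returns to the box with $\zeta=d_0/4+o(1)$. We still have $E\ge E_*-o(\ep^{1/4})$, so $\xi=2(E_*-E)/\zeta\le\beta'\ep^{1/4}$. This is the first case.

The five steps together cost $\cV_*+O(\kappa)$, which completes the proof.
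\end{proof}

\section{Proof of decay and of the main results}\label{sec:decay}

\subsection{Decay}
\begin{proposition}\label{prop:decay}
There are $C,c>0$ such that the following holds for small $\ep+\lambda+\rho$. If $u(0)\in\overline\cD\cap H^2$ and $p(0)=-p_*$, then with probability at least $1-Ce^{-c/\lambda}$,
\[
\|u(s)\|_{H^1}\le Ce^{-cs}\qquad\text{for all }s\ge0 .
\]
\end{proposition}
\begin{proof}
The proof involves finitely many stopped martingales, each with variance rate $O(\lambda\sqrt\ep)$. By \eqref{eq:mart}, outside an event of probability $Ce^{-c/\lambda}$, each is bounded in absolute value both by $\ep^{1/4}(1+s)$ and by $\sqrt\ep+\gamma s$. We discard that event.

\emph{Step 1: the amplitude drops.} As long as $u\in\cT$ and $H\le1$, the drifts of $z$ and $H$ are bounded, and the drift of $(N+\sqrt\ep)^{1/2}$ is bounded above. By continuation, there is a small fixed $s_0>0$ such that, on $[0,s_0]$,
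\begin{equation}\label{eq:crude}
u\in\cT,\qquad H\le1,\qquad|z-1|+\|q\|\le Cs+o(1).
\end{equation}
There $\cA\omega=-U'(\theta)+O(s)+o(1)$ and $\cA\theta=\omega/\ep+O(1)$.

As long as $\omega\le-\frac12p_*\sqrt\ep$, consider $y=\omega-2\ep\mu\,\omega^{-1}\sin2\theta$. By the choice of $p_*$,
\[
|y-\omega|\le\sqrt\ep,\qquad|U'|\,|\partial_\omega y-1|\le64\mu^2/p_*^2\le\gamma/2 .
\]
The second derivatives of $y$ contribute $O(\lambda)$ to its drift. After decreasing $s_0$, we obtain
\[
\cA y\le-U'(\theta)-4\mu\cos2\theta+\tfrac\gamma2+Cs+o(1)\le-3\gamma .
\]
Thus $\omega(s)\le-(p_*-4)\sqrt\ep-2\gamma s$. Since $p_*>8$, this estimate continues to all of $[0,s_0]$. As $\eta^2\le1+\omega$, we conclude that
\begin{equation}\label{eq:drop}
\eta^3\le\eta^2\le1-2\gamma s,\qquad M=2\eta+N\le2-2\gamma s+Cs^2+o(1).
\end{equation}

\emph{Step 2: the energy drops.} The norm $\|u\|_{L^\infty}$ is bounded on $[0,s_0]$. Expanding around $S$ and using \eqref{eq:crude} gives
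\[
L=\tfrac43\eta^3+\langle f,\tq\rangle+O(s^2)+o(1),\qquad f=4A^*Q^3 .
\]
Put $\hat H=H+\gamma\ep\ell_f$. By \eqref{eq:H}, Lemma~\ref{lem:corr} and \eqref{eq:drop},
\[
\cA\hat H\le-2\gamma\bigl(\hat H-\tfrac23\bigr)-\tfrac83\gamma^2s+Cs^2+o(1).
\]
Decrease $s_0$ once more and integrate, using $H(0)\le\frac23+\rho$. At time $s_0$ we obtain $H\le\frac23-2c_0$ for a fixed $c_0>0$, and also $M<2$.

These two bounds force $L<\frac43$. Indeed, if $L\ge\frac43$ and $M\le2$, then \eqref{eq:GN} gives
\[
2H+O(\ep)\ge3L^2M^{-3}+M-L\ge\tfrac38L^2+2-L\ge\tfrac43 .
\]

\emph{Step 3: convergence to zero.} Follow the solution from time $s_0$ for as long as $L\le\frac43$ and $H\le\frac23-c_0$. During this time $\|u\|_{H^1}$ is bounded, and \eqref{eq:GN} gives
\[
4\sqrt{L/3}-L\le\|u\|_{H^1}^2-L\le\tfrac43-c_0 .
\]
Hence $L\le\frac43-c_1$, and then $L\le\frac14\sqrt{3L}\,\|u\|_{H^1}^2\le(\frac12-c_2)\|u\|_{H^1}^2$, with fixed $c_1,c_2>0$.

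For small $\ep$, both $H$ and $2H-L$ are therefore comparable to $\|u\|_{H^1}^2$. By \eqref{eq:H}, $\log H$ has drift at most $-3c<0$ and variance rate $O(\lambda\sqrt\ep)$. It follows that
\[
H(s)\le(1+o(1))H(s_0)e^{-2c(s-s_0)} .
\]
So neither constraint is ever reached, and the proposition follows.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\delta\le1$. Apply Propositions~\ref{prop:lower} and~\ref{prop:upper} with $R=r_*$ and with $\delta/4$ in place of $\delta$. The latter gives a $T$ such that, for small $\ep+\lambda+\rho$,
\begin{equation}\label{eq:attempt}
\PP[\tau\le T]\ge e^{-(\cV_*+\delta/2)/\lambda}\qquad\text{for every initial state in }\cD .
\end{equation}
Fix $\rho$ so small that these estimates and Proposition~\ref{prop:decay} hold for all small $\ep,\lambda$. Then take $\ep_0$ so small that Proposition~\ref{prop:other} holds as well. Put $t_*=\tau/\ep$ and $s_\pm=e^{(\cV_*\pm\delta)/\lambda}$.

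By \eqref{eq:attempt} and the Markov property,
\[
\PP[\tau>s_+]\le\exp\bigl(-\lfloor s_+/T\rfloor e^{-(\cV_*+\delta/2)/\lambda}\bigr)\le e^{-1/\lambda}.
\]
By Proposition~\ref{prop:other}, we thus have $\tau\le s_+$ and $p(\tau)=-p_*$ outside an event of probability $Ce^{-1/\lambda}$. An exit through $p=-p_*$ requires leaving the well first. By Proposition~\ref{prop:lower}, this happens before $s_-\wedge\tau$ with probability at most $e^{-c_\delta/\lambda}$; here we may assume $\delta<\cV_*$. This proves \eqref{eq:life}.

Estimate \eqref{eq:shape} follows from \eqref{eq:sizes}. Estimate \eqref{eq:death} follows from Proposition~\ref{prop:decay} and the strong Markov property at $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
On $\overline\cD$ we have
\[
\inf_a\|u-u^*(\cdot+a)\|^2=4-4\max\{\cos(\theta-\theta_0),0\}+o(1).
\]
For $\vartheta>0$ we also have $U(\theta_0+\vartheta)-U(\theta_0-\vartheta)=8\gamma\vartheta-4\gamma\sin2\vartheta>0$. So on each closed orbit, $|\theta-\theta_0|$ is largest at the left turning point. If $R_1<R_d$, the distance therefore stays below $d$ until $\cW_{R_1}$ or $\cD$ is left. Propositions~\ref{prop:lower} and~\ref{prop:other} give the lower bound on $t_d$.

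For the upper bound, use the continuity of $\cV$ to choose $R_d<R_1<R$ with $\cV(R)\le\cV(R_d)+\delta/4$. There is $\vartheta'>\vartheta_d$ such that every pendulum orbit starting outside $\cW_{R_1}$ leaves the strip $|\theta-\theta_0|\le\vartheta'$. Apply Proposition~\ref{prop:upper}, and then let the solution follow the pendulum for a time $O(\sqrt\ep)$ without steering. This gives \eqref{eq:attempt} with $\tau\wedge\ep t_d$ in place of $\tau$ and $\cV(R_d)$ in place of $\cV_*$.

As before, $\tau\wedge\ep t_d\le e^{(\cV(R_d)+3\delta/4)/\lambda}$ outside an event of probability $e^{-1/\lambda}$. Finally, $d<1<\|u^*\|$. Hence Propositions~\ref{prop:other} and~\ref{prop:decay} show that, if $\tau$ comes first, then $\ep t_d\le\tau+C$ outside an event of probability $Ce^{-c/\lambda}$.
\end{proof}

\appendix
\section{B\"acklund coordinates}\label{app}
\begin{proof}[Proof of Proposition~\ref{prop:coord}]
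\emph{Construction.} For $(z,q)$ near $(1,0)$, solve
\begin{align*}
m_{11}&=1+\int_{-\infty}^xqm_{21},&m_{21}&=-(z+\partial_x)^{-1}(\bar qm_{11}),\\
m_{22}&=1+\int_x^\infty\bar qm_{12},&m_{12}&=-(z-\partial_x)^{-1}(qm_{22})
\end{align*}
by a Neumann series. We work in the Banach algebra of $2\times2$ matrices with diagonal entries in $L^\infty$ and off-diagonal entries in $L^2\cap L^\infty$. In this algebra $m$ depends smoothly on $(z,q)$, and $m=I+O(\|q\|)$. The off-diagonal entries lie in $H^1$, so they vanish at infinity.

Put $w=z(x-a)+i\theta$, $n=(e^{w/2},e^{-w/2})^{\mathsf T}$ and $\psi=mn$. Then
\begin{equation}\label{eq:lax}
\psi_x=\begin{pmatrix}z/2&q\\-\bar q&-z/2\end{pmatrix}\psi .
\end{equation}
With $\Pi=nn^*/|n|^2$, define
\[
\cB(z,a,\theta,q)=q+2\eta\frac{\psi_1\bar\psi_2}{|\psi|^2}=q+2\eta\frac{(m\Pi m^*)_{12}}{\operatorname{tr}(m\Pi m^*)} .
\]
The matrix $\Pi$ is a smooth function of $(z,a,\theta)$ with values in the algebra. Hence $\cB-q$ is smooth with values in $L^2\cap L^\infty$, and it equals $S$ at $q=0$. The construction commutes with $G_{a,\theta}$, which gives (1). It also satisfies
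\begin{equation}\label{eq:gal}
\cB(z+ic,0,\theta,e^{icx}q)=e^{icx}\cB(z,0,\theta,q),
\end{equation}
and the same holds for $a\neq0$ after a change of $\theta$. From \eqref{eq:lax} we get $|\cB|^2-|q|^2=2\eta\,\partial_x(|\psi_1|^2/|\psi|^2)$. Integrating gives (2).

\emph{Invertibility.} Consider a variation $(\dot z,\dot a,\dot\theta,q)$ at $(1,0,0,0)$. In this part, the subscripts $1,2$ on $f,g,q$ denote real and imaginary parts. The variation of $\log(\psi_1/\psi_2)$ is
\begin{equation}\label{eq:g}
g=x\dot z-\dot a+i\dot\theta-e^{-x}(1-\partial_x)^{-1}q+e^x(1+\partial_x)^{-1}\bar q .
\end{equation}
This is the general solution of $g'=\dot z+e^{-x}q+e^x\bar q$, and $Qg\in L^2$. The variation of $\cB$ is
\begin{equation}\label{eq:f}
f=q+\dot\eta Q+g_1Q'+ig_2Q .
\end{equation}
Eliminating $q$, the equation for $g$ becomes
\[
(Q^2g_1)'=2Qf_1-\dot\eta Q^2,\qquad(Q^2g_2)'=2Q'f_2+\dot kQ^2 .
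\]
Given $f\in L^2$, a solution with $Qg\in L^2$ requires
\[
\dot\eta=\int Qf_1,\qquad\dot k=-\int Q'f_2 .
\]
With these values there is exactly one such solution: integrate from the nearer end of the line and use Young's inequality. Then \eqref{eq:f} determines $q\in L^2$, and \eqref{eq:g} determines $\dot a$ and $\dot\theta$. So $D\cB(1,0,0,0)$ is bijective. If $f$ is real, then $g,q,\dot z$ are real, so $\dot\theta=0$. Together with \eqref{eq:gal}, this proves (4).

The inverse function theorem gives coordinates on a small ball around $Q$, with bounded derivatives up to order four. Transport them by $G_{a,\theta}$. If the ball is small, it meets its image under $G_{a,\theta}$ only for small $(a,\theta)$. Local injectivity therefore shows that the transported coordinates agree on overlaps.

\emph{Time evolution.} Let $q$ be a small Schwartz solution of $q_t=\cX(q)$. Then \eqref{eq:lax} is compatible with
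\begin{equation}\label{eq:laxt}
\psi_t=i\begin{pmatrix}\frac12(z^2-1)+|q|^2&zq+q_x\\-z\bar q+\bar q_x&-\frac12(z^2-1)-|q|^2\end{pmatrix}\psi .
\end{equation}
The B\"acklund theorem states that, if $\psi\ne0$ solves \eqref{eq:lax} and \eqref{eq:laxt}, then $u=q+2\eta\psi_1\bar\psi_2/|\psi|^2$ solves $u_t=\cX(u)$. This is \cite[equations (7)--(10)]{MP}, after a change of phase.

Let $a_t=2k$ and $\theta_t=\omega$, so that $w_t=i(z^2-1)$. For the function $e^{w/2}(m_{11},m_{21})^{\mathsf T}$, the difference of the two sides of \eqref{eq:laxt} solves \eqref{eq:lax} and is $o(|e^{w/2}|)$ as $x\to-\infty$. It therefore vanishes. The second column is treated in the same way at $+\infty$. Thus $\cB(z,a(t),\theta(t),q(t))$ solves $u_t=\cX(u)$. This extends to $q\in L^2$ by continuity of the flow on $L^2$ \cite{Tsutsumi}.

If $u(0)\in H^2$, then $u(t)$, and hence $q(t)$, is differentiable in $L^2$. Differentiating at $t=0$ gives (3). Note that $q\in H^2$ in this case, since $|q|\le|u|+\eta$ and $\cX(q)\in L^2$.

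\emph{Compactness.} Let $u_n\rightharpoonup u$ in a small ball around $Q$. Along a subsequence, $z_n\to z'$ and $q_n\rightharpoonup q'$. The associated solutions of \eqref{eq:lax} are locally bounded above and below, and they are bounded in $H^1_{\mathrm{loc}}$. A further subsequence converges locally uniformly to a solution $\psi$ of \eqref{eq:lax} for $(z',q')$, and
\[
u=q'+2\eta'\psi_1\bar\psi_2/|\psi|^2 .
\]
Since $\psi(0)$ is close to $(1,1)^{\mathsf T}$, the function $\psi$ is a multiple of the solution with parameters $(z',a',\theta',q')$, for some small $a',\theta'$. By injectivity, $(z',q')=(z(u),q(u))$. This proves the weak continuity in (5).

In particular, $D^2\eta(Q)$ is compact. Taking Hessians in (2) shows that $\|Aq\|^2-\|q\|^2$ is compact. By \eqref{eq:g} and \eqref{eq:f}, we have $Aq=A_1q_1+iA_2q_2$ for real operators $A_1,A_2$ with
\[
A_1-A_2=e^{-x}(Q-Q')(1-\partial_x)^{-1}+e^x(Q+Q')(1+\partial_x)^{-1}=2Q^2(1-\partial_x^2)^{-1}.
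\]
This operator is compact. Hence $A_i^*A_j-I$ is compact for all $i,j$, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBK} I.~V. Barashenkov, M.~M. Bogdan and V.~I. Korobov, \emph{Stability diagram of the phase-locked solitons in the parametrically driven, damped nonlinear Schr\"odinger equation}, Europhys. Lett. 15 (1991).
\bibitem{dBD} A. de Bouard and A. Debussche, \emph{The stochastic nonlinear Schr\"odinger equation in $H^1$}, Stochastic Anal. Appl. 21 (2003).
\bibitem{dBG} A. de Bouard and E. Gautier, \emph{Exit problems related to the persistence of solitons for the Korteweg--de Vries equation with small noise}, arXiv:0801.3894.
\bibitem{DG} A. Debussche and E. Gautier, \emph{Small noise asymptotic of the timing jitter in soliton transmission}, Ann. Appl. Probab. 18 (2008).
\bibitem{DSS} M.~I. Dykman, I.~B. Schwartz and M. Shapiro, \emph{Scaling in activated escape of underdamped systems}, arXiv:cond-mat/0505260.
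\bibitem{Follmer} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, in Stochastic Differential Systems, Springer, 1985.
\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem{Gautier} E. Gautier, \emph{Exit from a basin of attraction for stochastic weakly damped nonlinear Schr\"odinger equations}, Ann. Probab. 36 (2008).
\bibitem{GWW} M.~V. Gnann, R.~W.~S. Westdorp and J. van Winden, \emph{Solitary waves in a stochastic parametrically forced nonlinear Schr\"odinger equation}, arXiv:2403.04625.
\bibitem{GH} J.~P. Gordon and H.~A. Haus, \emph{Random walk of coherently amplified solitons in optical fiber transmission}, Opt. Lett. 11 (1986).
\bibitem{HH} C.~H.~S. Hamster and H.~J. Hupkes, \emph{Stability of traveling waves on exponentially long timescales in stochastic reaction-diffusion equations}, SIAM J. Appl. Dyn. Syst. 19 (2020).
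\bibitem{KS} T. Kapitula and B. Sandstede, \emph{Stability of bright solitary-wave solutions to perturbed nonlinear Schr\"odinger equations}, Physica D 124 (1998).
\bibitem{KN} D.~J. Kaup and A.~C. Newell, \emph{Solitons as particles, oscillators, and in slowly changing media: a singular perturbation theory}, Proc. Roy. Soc. London A 361 (1978).
\bibitem{KT} H. Koch and D. Tataru, \emph{Multisolitons for the cubic NLS in 1-d and their stability}, arXiv:2008.13352.
\bibitem{LNP} N. Lingala, N. Sri Namachchivaya and I. Pavlyukevich, \emph{Random perturbations of a periodically driven nonlinear oscillator: escape from a resonance zone}, arXiv:1510.08919.
\bibitem{MacLaurin} J. MacLaurin, \emph{Metastability of waves and patterns subject to spatially-extended noise}, arXiv:2006.12627.
\bibitem{Mecozzi} A. Mecozzi, W.~L. Kath, P. Kumar and C.~G. Goedde, \emph{Long-term storage of a soliton bit stream by use of phase-sensitive amplification}, Opt. Lett. 19 (1994).
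\bibitem{MP} T. Mizumachi and D. Pelinovsky, \emph{B\"acklund transformation and $L^2$-stability of NLS solitons}, Int. Math. Res. Not. (2012); arXiv:1011.5922.
\bibitem{PS} L.~E. Payne and D.~H. Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. 22 (1975).
\bibitem{Tsutsumi} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987).
\bibitem{Weinstein} M.~I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).
\bibitem{vW} J. van Winden, \emph{Noncommutative orbital stability of stochastic patterns in Banach spaces}, arXiv:2406.16642.
\bibitem{Yan} S. Yan, \emph{Large deviations for Hamiltonian systems on intermediate time scales}, arXiv:2111.06528.
\end{thebibliography}

\end{document}
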